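\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ga}{\gamma_1}
\newcommand{\gb}{\gamma_2}

\begin{document}

\title[Mean-field reflected BSDEs via a deterministic obstacle]{Mean-field reflected backward stochastic differential equations via a deterministic obstacle}
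\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Djehiche, Elie and Hamad\`ene for backward stochastic differential equations (BSDEs) reflected on an obstacle $h(Y_t,\P_{Y_t})$. Solving the constraint for $Y_t$ makes the obstacle deterministic, and one linear estimate then gives a contraction on the whole time interval. The argument is the same for all $L^p$ data with $p\ge1$. It only requires the Lipschitz constants of $h$ to satisfy $\ga+\gb<1$. This condition is optimal, and for $p>1$ it is weaker than the original one. For $p=2$ we also treat drivers which depend on $Z$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of nonlinear BSDEs goes back to Pardoux and Peng \cite{PP}. El Karoui {\it et al.} \cite{EKPPQ} added the requirement that the solution stay above a given obstacle, and identified the resulting process with the value of an optimal stopping problem. Drivers involving the law of the solution were studied by Buckdahn {\it et al.} \cite{BLP} and, in the reflected case, by J.~Li \cite{JLi}.

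In a pool of life insurance contracts, the solvency level of one contract depends on its own reserve and on the average reserve of the pool. This led Djehiche, Elie and Hamad\`ene \cite{DEH} to the system
\begin{equation}\label{MF}
\left\{
\begin{array}{l}
\displaystyle Y_t=\xi+\int_t^T f(s,Y_s,\P_{Y_s})\,ds+K_T-K_t-\int_t^T Z_s\,dB_s,\quad t\le T,\\[3mm]
\displaystyle Y_t\ge h(Y_t,\P_{Y_t}),\quad t\le T,\qquad \int_0^T\big(Y_t-h(Y_t,\P_{Y_t})\big)\,dK_t=0,
\end{array}
\right.
\end{equation}
where $\P_{Y_t}$ is the law of $Y_t$. Let $\ga$ and $\gb$ be Lipschitz constants of $h$ in its two arguments. The main result of that paper \cite[Section 3]{DEH} states that \eqref{MF} has a unique solution for $L^p$ data, $p>1$, if
\begin{equation}\label{old}
(\ga+\gb)^{\frac{p-1}{p}}\Big\{\Big(\frac{p}{p-1}\Big)^p\ga+\gb\Big\}^{\frac1p}<1,
\end{equation}
and for $L^1$ data if $\ga+\gb<1$. The proof freezes $Y$ in $f$ and $h$ and takes a Snell envelope. The frozen obstacle is random, and it is estimated with Doob's maximal inequality, which accounts for the form of \eqref{old}. This gives a contraction on short intervals, and the local solutions are then pasted together. The case $p=1$ needs a second contraction argument in another space.

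Later works cover more general equations, again through a contraction on short intervals with a random frozen obstacle. Chen {\it et al.} \cite{CHM} consider two barriers. Djehiche, Dumitrescu and Zeng \cite{DDZ} use nonlinear Snell envelopes to allow jumps and $Z$-dependent drivers, for $p\ge2$ and $\ga^p+\gb^p<2^{2-3p/2}$. Hu, Moreau and Wang \cite{HMW} revisit the Lipschitz case, with $Z$ in the driver, by linearization and a change of measure. They keep condition \eqref{old} for $L^p$ data and reach $\ga+\gb<1$ for bounded data. Recently, H.~Li \cite{HLi} adapted this scheme to obstacles involving conditional expectations.

The purpose of this paper is to prove the result of \cite{DEH} more simply, by solving the constraint before freezing anything. If $g(\mu)$ denotes the fixed point of $y\mapsto h(y,\mu)$, then
$$
Y_t\ge h(Y_t,\P_{Y_t})\quad\Longleftrightarrow\quad Y_t\ge g(\P_{Y_t}),
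$$
and $g$ is Lipschitz with constant $\gb/(1-\ga)$. The new obstacle is deterministic, so it suffices to estimate $Y_t$ in $L^p$ at each fixed time $t$. The contraction estimate then involves no maximal inequality, holds on $[0,T]$ at once, and does not distinguish $p=1$ from $p>1$. It also replaces \eqref{old} by $\ga+\gb<1$.

For obstacles of the form $\ga y+h_0(\E[Y_t])$, this rewriting is already noted in \cite{DEH}, in items (c) and (e) of the remark following their theorem for $p>1$. Our contribution is to apply it to every $h$ and to base the proof on it. In a similar spirit, Briand, Elie and Hu \cite{BEH} solve a constraint in expectation for a deterministic shift. Our other ingredients are classical: the hitting time argument of \cite{EKPPQ} and the exponential weight of Bielecki \cite{Bie}. No result on mean-field equations is used.

Section 2 contains the definition of a solution and the assumptions. In Section 3 we prove the main result, Theorem \ref{main}, and show that its condition is optimal. Section 4, which is not needed for that proof, deals with drivers depending on $Z$. The Appendix recalls, with proof, how the Snell envelope solves a reflected BSDE whose driver and obstacle are given.

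\subsection*{Notation}
Fix $T>0$ and $p\ge1$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\Fc,\P)$, with augmented natural filtration $(\Fc_t)_{t\le T}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and use the following spaces.
\begin{itemize}
\item[(i)] $\Sc^p_c$ consists of the continuous adapted real processes $Y$ with $\sup_t|Y_t|\in L^p$, and $\Sc^p_i$ of those which are also non-decreasing and start from $0$.
\item[(ii)] $\Hc^{p,m}$ consists of the progressively measurable $\R^m$-valued processes $Z$ with $\E[(\int_0^T|Z_s|^2ds)^{p/2}]<\infty$. For $m=d$ and an exponent $q\in(0,1)$, the same condition defines $\Mc^q$.
\item[(iii)] $\Dc$ consists of the continuous adapted real processes $Y$ of class (D), meaning that the variables $Y_\tau$, for stopping times $\tau\le T$, are uniformly integrable.
\item[(iv)] $\Pc_p$ consists of the probability measures on $\R$ with finite $p$-th moment. It carries the Wasserstein distance $W_p$, which satisfies
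\begin{equation}\label{W}
|\E[X]-\E[X']|\le W_p(\P_X,\P_{X'})\le\|X-X'\|_p,\qquad X,X'\in L^p.
\end{equation}
\end{itemize}

\section{Formulation of the problem}

\subsection{The class of solutions}
Set
$$
\Bc^p:=\Sc^p_c\times\Hc^{p,d}\times\Sc^p_i\quad\text{for }p>1,\qquad
\Bc^1:=\Dc\times\bigcup_{0<q<1}\Mc^q\times\Sc^1_i .
$$

\begin{definition}
A solution of the mean-field reflected BSDE with data $(f,h,\xi)$ is a triple $(Y,Z,K)\in\Bc^p$ for which \eqref{MF} holds almost surely.
\end{definition}

\begin{remark}\label{classD}
Class (D) is the usual requirement for BSDEs with $L^1$ data \cite{BDHPS}. In \cite{DEH}, the space $\Dc$ is described only by the condition $\sup_\tau\E|Y_\tau|<\infty$. Class (D) is implicit there when an arbitrary solution is written as a Snell envelope, and uniqueness is false without it. Indeed, take $f=0$, $h=0$, $\xi=0$ and
$$
Y_t:=\exp\Big(\int_0^t\frac{dB^1_s}{\sqrt{T-s}}-\frac12\int_0^t\frac{ds}{T-s}\Big),\quad t<T,\qquad Y_T:=0.
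$$
This is a continuous non-negative local martingale $1+\int_0^\cdot Z\,dB$ on $[0,T]$. Hence $\E[Y_\tau]\le1$ and $\P(\sup_tY_t>x)\le1/x$, and the Burkholder--Davis--Gundy (BDG) inequality gives $Z\in\Mc^q$ for all $q<1$. Both $(Y,Z,0)$ and $(0,0,0)$ satisfy \eqref{MF}.
\end{remark}

\subsection{Assumptions on the data}\

\medskip\noindent
\underline{\bf Assumption (H1)}.
\begin{itemize}
\item[(i)] The driver $f:[0,T]\times\Omega\times\R\times\Pc_p\to\R$ is progressively measurable for each $(y,\mu)$, and $\int_0^T|f(s,0,\delta_0)|\,ds\in L^p$. For some constant $C_f$, almost surely and for all values of the arguments,
$$
|f(t,y,\mu)-f(t,y',\mu')|\le C_f\big(|y-y'|+W_p(\mu,\mu')\big).
$$
\item[(ii)] The obstacle $h:\R\times\Pc_p\to\R$ satisfies, for some constants $\ga,\gb>0$,
$$
|h(y,\mu)-h(y',\mu')|\le\ga|y-y'|+\gb W_p(\mu,\mu').
$$
\item[(iii)] The terminal value $\xi\in L^p$ is $\Fc_T$-measurable, and $\xi\ge h(\xi,\P_\xi)$.
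\end{itemize}

By \eqref{W}, this includes coefficients which are Lipschitz functions of $(Y_t,\E[Y_t])$, with the same constants. Both forms of interaction in \cite{DEH} are therefore covered. The integrability in (i) follows from the hypothesis $f(\cdot,0,\delta_0)\in\Hc^{p,1}$ made there.

\section{Existence of a unique solution via a deterministic obstacle}

We work under (H1) and the condition $\ga+\gb<1$, so that
$$
\kappa:=\frac{\gb}{1-\ga}\in(0,1).
$$
We first remove $Y_t$ from the obstacle.

\begin{lemma}\label{obstacle}
There is a $\kappa$-Lipschitz function $g:\Pc_p\to\R$ such that, for all $(y,\mu)$, the numbers $y-h(y,\mu)$ and $y-g(\mu)$ are both positive, both zero or both negative.
\end{lemma}

\begin{proof}
Let $g(\mu)$ be the fixed point of the contraction $h(\cdot,\mu)$. The two numbers differ by $|h(y,\mu)-h(g(\mu),\mu)|\le\ga|y-g(\mu)|$, so they have the same sign. Moreover, $|g(\mu)-g(\mu')|\le\ga|g(\mu)-g(\mu')|+\gb W_p(\mu,\mu')$, which is the Lipschitz bound.
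\end{proof}

The Skorokhod condition in \eqref{MF} says that $dK$ is carried by the times at which the constraint is an equality. By Lemma \ref{obstacle}, \emph{the solutions of \eqref{MF} are therefore unchanged when $h(Y_t,\P_{Y_t})$ is replaced by $g(\P_{Y_t})$.}

This leads to the standard reflected BSDE
\begin{equation}\label{frozen}
\left\{
\begin{array}{l}
\displaystyle Y_t=\xi+\int_t^T\varphi_s\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\quad t\le T,\\[3mm]
\displaystyle Y_t\ge\ell(t),\quad t\le T,\qquad\int_0^T(Y_t-\ell(t))\,dK_t=0.
\end{array}
\right.
\end{equation}
We call $(\varphi,\ell)$ \emph{admissible} if $\varphi$ is progressively measurable with $\int_0^T|\varphi_s|\,ds\in L^p$, and $\ell$ is deterministic and continuous with $\ell(T)\le\xi$. For such a pair, the classical Snell envelope construction gives a solution of \eqref{frozen} in $\Bc^p$ (see Theorem \ref{snell} in the Appendix). We need one estimate for it.

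\begin{lemma}\label{stability}
Let $(Y,Z,K)$ and $(Y',Z',K')$ in $\Bc^p$ solve \eqref{frozen} for admissible pairs $(\varphi,\ell)$ and $(\varphi',\ell')$. Then, for every $t\le T$,
\begin{equation}\label{est}
\|Y_t-Y'_t\|_p\le\int_t^T\|\varphi_s-\varphi'_s\|_p\,ds+\max_{t\le s\le T}|\ell(s)-\ell'(s)|.
\end{equation}
In particular, the solution of \eqref{frozen} is unique in $\Bc^p$.
\end{lemma}

\begin{proof}
By \eqref{frozen}, both stochastic integrals are of class (D), so they are martingales. Let $\tau:=\inf\{s\ge t:Y_s=\ell(s)\}\wedge T$. Then $K_\tau=K_t$ and $K'_\tau\ge K'_t$. Also, $Y_\tau-Y'_\tau$ is at most $\ell(\tau)-\ell'(\tau)$ if $\tau<T$, and vanishes if $\tau=T$. Hence
\begin{align*}
Y_t-Y'_t&\le\E\Big[\int_t^\tau(\varphi_s-\varphi'_s)\,ds+Y_\tau-Y'_\tau\,\Big|\,\Fc_t\Big]\\
&\le\E\Big[\int_t^T|\varphi_s-\varphi'_s|\,ds\,\Big|\,\Fc_t\Big]+\max_{t\le s\le T}|\ell(s)-\ell'(s)|.
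\end{align*}
By symmetry the last bound holds for $|Y_t-Y'_t|$, and taking $L^p$ norms gives \eqref{est}. If the two pairs coincide, then $Y=Y'$, and $(Z,K)=(Z',K')$ by uniqueness of the decomposition of a continuous semimartingale.
\end{proof}

Let $\Xc$ be the set of progressively measurable processes $U$, taken up to modification, such that $U_T=\xi$ and $t\mapsto U_t$ is continuous from $[0,T]$ to $L^p$. For $\beta>0$, put
$$
d_\beta(U,V):=\max_{t\le T}e^{\beta t}\|U_t-V_t\|_p .
$$
This metric is complete. Indeed, if $\sum_nd_\beta(U^n,U^{n+1})<\infty$, then $U^n_t$ converges almost surely for each $t$, and in $L^p$ uniformly in $t$. The pointwise limit, set to $0$ where it does not exist in $\R$, thus lies in $\Xc$.

A process with terminal value $\xi$ belongs to $\Xc$ if it is in $\Sc^p_c$, or in $\Dc$ when $p=1$, by path continuity and uniform integrability. So $\Xc$ contains $(\E[\xi|\Fc_t])_{t\le T}$ and the first component of every solution of \eqref{MF} or \eqref{frozen}.

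For $U\in\Xc$, set
$$
\varphi^U_s:=f(s,U_s,\P_{U_s}),\qquad\ell^U(s):=g(\P_{U_s}).
$$
This pair is admissible: \eqref{W} shows that $\|\varphi^U_s-f(s,0,\delta_0)\|_p\le2C_f\|U_s\|_p$ and that $\ell^U$ is continuous, while $\ell^U(T)\le\xi$ by (H1)(iii) and Lemma \ref{obstacle}. Let $\Phi(U)\in\Xc$ be the first component of the corresponding solution of \eqref{frozen}.

\begin{proposition}\label{contraction}
If $\beta>2C_f/(1-\kappa)$, then $\Phi$ is a contraction on $(\Xc,d_\beta)$.
\end{proposition}

\begin{proof}
Let $U,V\in\Xc$ and $t\le T$. By \eqref{est} and \eqref{W},
\begin{align*}
\|\Phi(U)_t-\Phi(V)_t\|_p&\le2C_f\int_t^T\|U_s-V_s\|_p\,ds+\kappa\max_{t\le s\le T}\|U_s-V_s\|_p\\
&\le\Big(\frac{2C_f}{\beta}+\kappa\Big)e^{-\beta t}\,d_\beta(U,V).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{main}
Let (H1) hold for some $p\ge1$, and let $\ga+\gb<1$. Then the mean-field reflected BSDE \eqref{MF} has exactly one solution $(Y,Z,K)\in\Bc^p$.
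\end{theorem}

\begin{proof}
By Lemma \ref{obstacle}, a triple $(Y,Z,K)\in\Bc^p$ solves \eqref{MF} if and only if it solves \eqref{frozen} for the pair $(\varphi^Y,\ell^Y)$.

Let $U$ be the unique fixed point of $\Phi$, and let $(Y,Z,K)$ solve \eqref{frozen} for $(\varphi^U,\ell^U)$. Since $Y$ is a modification of $U$, we have $\ell^Y=\ell^U$, and $\varphi^Y=\varphi^U$ holds $dt\otimes d\P$-a.e. Hence $(Y,Z,K)$ solves \eqref{MF}.

Conversely, the first component of any solution of \eqref{MF} is a fixed point of $\Phi$, hence a modification of $U$. That solution therefore solves \eqref{frozen} for $(\varphi^U,\ell^U)$, and equals $(Y,Z,K)$ by Lemma \ref{stability}.
\end{proof}

\begin{remark}
The left-hand side of \eqref{old} is at least $\ga+\gb$. Theorem \ref{main} thus contains both theorems of \cite[Section 3]{DEH}, with $\Dc$ understood as in Remark \ref{classD}, as well as their extension to coefficients depending on the law. For $p>1$ it is stronger. For example, if $p=2$ and $\ga=\gb=\gamma$, then \eqref{old} requires $\gamma<1/\sqrt{10}$, whereas $\gamma<1/2$ suffices.
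\end{remark}

\begin{remark}
Whenever $\ga+\gb\ge1$, existence and uniqueness can both fail. Take $\xi=0$, $b:=\min(\gb,1)$ and $h(y,\mu):=(1-b)y+b\int x\,\mu(dx)$, so that (H1)(ii) and (iii) hold. The constraint becomes $Y_t\ge\E[Y_t]$, which means that $Y$ is deterministic.

(a) If $f=0$, then $(Y_t,Z_t,K_t)=(c(T-t),0,ct)$ is a solution for every $c\ge0$. Qian \cite{Qian} uses the same constraint to show non-uniqueness for an equation with a different reflection term.

(b) If $f(t,y,\mu)=B^1_t$, there is no solution. Otherwise $Y_t=\E[Y_t]=\E[K_T-K_t]$ would have finite variation, which forces $Z=0$. Then $K_T=Y_0-\int_0^TB^1_s\,ds$ would be negative with positive probability.
\end{remark}

\section{A more general case: drivers depending on $z$}

Let $p=2$. In \cite[Section 5]{DEH}, a minimal solution is constructed for $Z$-dependent drivers under \eqref{old} together with monotonicity and domination conditions. Existence and uniqueness under \eqref{old} alone are proved in \cite{HMW}. Lemma \ref{obstacle} gives a short argument in this case too.

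\medskip\noindent
\underline{\bf Assumption (H2)}. Conditions (H1)(ii) and (iii) hold with $p=2$. The driver $f(t,y,z,\mu)$ is progressively measurable for each $(y,z,\mu)\in\R\times\R^d\times\Pc_2$, the process $f(\cdot,0,0,\delta_0)$ belongs to $\Hc^{2,1}$, and
$$
|f(t,y,z,\mu)-f(t,y',z',\mu')|\le C_f\big(|y-y'|+|z-z'|+W_2(\mu,\mu')\big)
$$
for some constant $C_f>0$.

\medskip
We use the following results of \cite[Theorems 5.2 and 4.1]{EKPPQ}. Let $\zeta\in L^2$ be $\Fc_T$-measurable. Let $F(t,y,z)$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $F(\cdot,0,0)\in\Hc^{2,1}$, and let $L\in\Sc^2_c$ satisfy $L_T\le\zeta$. Then the reflected BSDE with terminal value $\zeta$, driver $F$ and lower obstacle $L$ has a unique solution in $\Bc^2$. Moreover, its first component is non-decreasing with respect to the data $(\zeta,F,L)$.

\begin{theorem}\label{withz}
Let (H2) hold, and let $\ga+\gb<1$. Then \eqref{MF}, with driver $f(s,Y_s,Z_s,\P_{Y_s})$, has exactly one solution in $\Bc^2$.
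\end{theorem}

\begin{proof}
For $U\in\Xc$, let $\Psi(U)\in\Xc$ be the first component of the solution with data $(\xi,f(t,y,z,\P_{U_t}),g(\P_{U_t}))$. As in the proof of Theorem \ref{main}, it suffices to show that $\Psi$ is a contraction.

Take $\beta:=C_f(1+\kappa)/\kappa$. Given $U,V\in\Xc$, put $\varepsilon(t):=e^{-\beta t}d_\beta(U,V)$, so that $W_2(\P_{U_t},\P_{V_t})\le\varepsilon(t)$. The process $\Psi(V)+\kappa\varepsilon$, with the same $Z$ and $K$ as $\Psi(V)$, solves the reflected BSDE whose data are the left-hand sides of
\begin{align*}
\xi+\kappa\varepsilon(T)&\ge\xi,\\
f(t,y-\kappa\varepsilon(t),z,\P_{V_t})+\beta\kappa\varepsilon(t)&\ge f(t,y,z,\P_{U_t}),\\
g(\P_{V_t})+\kappa\varepsilon(t)&\ge g(\P_{U_t}).
\end{align*}
The second inequality holds because $\beta\kappa=C_f(1+\kappa)$. By comparison, $\Psi(U)\le\Psi(V)+\kappa\varepsilon$. Exchanging $U$ and $V$, we obtain $d_\beta(\Psi(U),\Psi(V))\le\kappa\,d_\beta(U,V)$.
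\end{proof}

\begin{remark}
Suppose also that $f$ and $h$ depend on $\mu$ only through its mean $m$, and are non-decreasing in $m$. Then the solution is minimal. Indeed, for $m\le m'$ we have $g(m')=h(g(m'),m')\ge h(g(m'),m)$, so $g(m')\ge g(m)$ by Lemma \ref{obstacle}. Hence $\Psi$ preserves order. Let $(Y',Z',K')\in\Bc^2$ satisfy the equation and the constraint, but not necessarily the Skorokhod condition. It solves the reflected BSDE with data $(\xi,f(t,y,z,\P_{Y'_t}),Y')$, so $\Psi(Y')\le Y'$ by comparison. Therefore $Y=\lim_n\Psi^n(Y')\le Y'$.
\end{remark}

\section{Appendix: Reflected BSDEs with given coefficients}

The result below is classical. See \cite[Section 5]{EKPPQ} for $p=2$, and \cite{HP,RS} for less integrable data. We include the usual proof so that all $p\ge1$ are covered by one statement. Besides the Doob--Meyer decomposition, martingale representation, and the inequalities of Doob and BDG, it uses two textbook facts, valid in any filtration satisfying the usual conditions.

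\begin{itemize}
\item[(A)] (Optimal stopping, \cite[Theorem 2.2]{PS}.) Let $G$ be a continuous adapted process on a compact time interval, with $\E[\sup_t|G_t|]<\infty$. Then $S_t:=\esssup_{\tau\ge t}\E[G_\tau|\Fc_t]$ has a right-continuous version with left limits, which is a supermartingale dominating $G$. For each $r$, the process $(S_{s\wedge\tau_r})_{s\ge r}$ is a martingale, where $\tau_r:=\inf\{s\ge r:S_s=G_s\}$.
\item[(B)] (Garsia--Neveu inequality, \cite[Chapter VI]{DM}.) Let $K\in\Sc^1_i$ and $0\le\eta\in L^p$. If $\E[K_T-K_\tau|\Fc_\tau]\le\E[\eta|\Fc_\tau]$ for all stopping times $\tau\le T$, then $\|K_T\|_p\le p\|\eta\|_p$.
\end{itemize}

\begin{theorem}\label{snell}
Let $p\ge1$, let $\xi\in L^p$ be $\Fc_T$-measurable, and let $(\varphi,\ell)$ be admissible. Then \eqref{frozen} has a solution in $\Bc^p$.
\end{theorem}

\begin{proof}
To avoid a jump of the reward at $T$, set $\Fc_t:=\Fc_T$ for $T\le t\le T+1$ and
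$$
G_t:=\int_0^{t\wedge T}\varphi_s\,ds+\ell(t\wedge T)+(t-T)^+(\xi-\ell(T)),\qquad t\le T+1.
$$
Then $\eta:=\sup_t|G_t|\in L^p$, and the Snell envelope $S$ of $G$ satisfies $|S_t|\le\E[\eta|\Fc_t]$. Since $G$ is non-decreasing after $T$, we have $S_T=G_{T+1}=\xi+\int_0^T\varphi_s\,ds$. As $S$ is of class (D), it has a Doob--Meyer decomposition $S=M-K$ on $[0,T]$, with $K_0=0$ and $K_T\in L^1$. The martingale $M$ has the form $S_0+\int_0^\cdot Z\,dB$, so it is continuous.

By (A), $\E[K_{\tau_r\wedge T}-K_r]=0$ for $r<T$. Almost surely, then, $K$ is constant on $[r,\tau_r\wedge T]$ for every rational $r\in[0,T)$. If $K$ jumped at some $s\in(0,T]$, we would have $S_{s-}>S_s\ge G_s$, hence $S>G$ on $[r,s)$ for some rational $r<s$. This gives $\tau_r\ge s$ and $K_s=K_r$, a contradiction. So $K$ and $S$ are continuous on $[0,T]$. Every $s\in(0,T)$ with $S_s>G_s$ now lies in one of the intervals $(r,\tau_r\wedge T)$, whence $\int_0^T(S_s-G_s)\,dK_s=0$. Put $Y:=S-\int_0^\cdot\varphi_s\,ds$. Since $Y_T=\xi$ and $Y-\ell=S-G$ on $[0,T]$, the triple $(Y,Z,K)$ satisfies \eqref{frozen}.

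It remains to check integrability. If $p=1$, then $Y\in\Dc$ and $K\in\Sc^1_i$. Doob's weak inequality gives $\E[\sup_t|M_t|^q]<\infty$ for $q\in(0,1)$, so $Z\in\Mc^q$ by BDG. If $p>1$, then $S$ and $Y$ belong to $\Sc^p_c$ by Doob's inequality. Moreover,
$$
\E[K_T-K_\tau|\Fc_\tau]=\E[S_\tau-S_T|\Fc_\tau]\le2\,\E[\eta|\Fc_\tau],
$$
so $K\in\Sc^p_i$ by (B). Hence $M=S+K\in\Sc^p_c$, and $Z\in\Hc^{p,d}$ by BDG.
\end{proof}

\end{document}
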